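\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\DD{\mathbb D}
\def\Dom{\mathcal D}
\def\KK{\mathcal K}
\def\CC{\mathcal C}
\def\MM{\mathcal M}
\def\NN{\mathcal N}
\def\G{\mathfrak G}
\def\vv{\mathfrak v}
\def\eps{\varepsilon}
\def\open#1{\mathring{#1}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title[Arbitrary closed extensions of cone operators]{Weyl's law and completeness for arbitrary closed extensions of elliptic cone operators}
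\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the symbol of an elliptic cone operator has positive eigenvalues and the dimension exceeds half the order, then every closed extension either has spectrum $\C$ or obeys Weyl's law, and that this is false for every other dimension and even order. For semibounded operators of second order we also give a necessary and sufficient condition for the completeness of the root vectors of an extension.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the way in which the spectrum of an elliptic cone operator depends on its domain. Let $A$ be such an operator, of order $m$, on a compact $n$-manifold with boundary. Gil, Krainer and Mendoza \cite{GKM1} identified the set $\G$ of domains $\Dom$ on which $A$ has index $0$ with a complex Grassmannian, and proved that the domains with $\spec A_\Dom=\C$ form a subvariety $\mathfrak V$. Every other domain in $\G$ gives a discrete spectrum. We ask, for each one of them, how many eigenvalues there are, where they lie, and whether the root vectors span.

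The route to such information opened by Agmon \cite{Ag62,Ag65} and Seeley \cite{Se} passes through rays of minimal growth. For cone operators these rays are obtained from two conditions, one on the symbol and one on the model operator $A_\wedge$ with the domain associated with $\Dom$, see \cite{GKM1,GKM2}. Some condition on the domain seems unavoidable, since $D_x^2$ on an interval, with zero Cauchy data at one end, has no eigenvalues at all. Our main result is that this is an effect of low dimension, and that it stops exactly when $2n>m$. Suppose that the eigenvalues of the principal symbol $a$ are positive. If $2n>m$, then for \emph{every} $\Dom\in\G\setminus\mathfrak V$ the number of eigenvalues of modulus less than $r$ satisfies
\begin{equation*}
N_\Dom(r)\sim \frac{r^{n/m}}{(2\pi)^n}\int_{T^*\open M}\#\{\text{eigenvalues of $a$ less than }1\}\,d\vol,
\end{equation*}
and all but $o(r^{n/m})$ of them lie in any given sector around the positive axis (Theorem~\ref{Weyl}). The operator need not be symmetric, and nothing is assumed about $A_\wedge$, the boundary spectrum, or the growth of the resolvent. If $2n\le m$, there are such an operator and such a domain for which a positive proportion of the eigenvalues is missing (Theorem~\ref{Counter}).

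Weyl's law for semibounded selfadjoint cone operators is due to Lesch \cite{Le}. For general nonselfadjoint domains, the results we know assume the two ray conditions. These include the trace expansions of \cite{GKM3}, the functional calculus of Schrohe and Seiler \cite{SS}, and Krainer's completeness theorem \cite{Kr}, which is the work closest to our aims. The theorems of Agmon and of Agranovich and Markus \cite{AM} on smooth manifolds also rest on rays of minimal growth. The comparison theorems of Keldysh and of Markus and Matsaev \cite{GK,MM} concern subordinate perturbations, which leave the domain unchanged. On the abstract side, Baranov and Yakubovich \cite{BY1,BY2} have shown that a perturbation of rank one can destroy completeness and even remove the spectrum. They continue work of Krein and Matsaev \cite{Ma} on Volterra operators, where the Phragm\'en--Lindel\"of principle already accounts for thresholds of the kind found here.

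\medskip
We now go through the contents in order.

Section \ref{sec-Def} collects the notation and the known results we use. In Section \ref{sec-Limits} we compare the eigenvalues of a compact operator with those of block diagonal approximations. We show that the potential of any limit of the rescaled eigenvalue distributions lies below the expected one, and that the difference $v\ge0$ has circular means $O(t^{n/m})$ at the origin. In a sector free of eigenvalues of the symbol, $v$ is superharmonic. If the sector is wider than $\pi m/n$, then $v$ decays too fast at the vertex to be anything but zero. This replaces the resolvent estimates of the usual proofs. One-sided bounds for determinants in terms of symbols are familiar from Hager and Sj\"ostrand \cite{HS}.

Section \ref{sec-Weyl} applies this to cone operators, with the localization technique of Birman and Solomyak \cite{BS}. Theorem \ref{Weyl} covers all symbols whose eigenvalues lie on rays more than $\pi m/n$ apart. It thus applies in every dimension $n\ge2$ to all operators of Laplace or Dirac type. Theorem \ref{AlmostAll} has no hypothesis on the symbol or the dimension. It says that if one domain obeys Weyl's law, then almost every domain does. The averaging in its proof is borrowed from value distribution theory, cf.\ \cite{MSS}.

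In Section \ref{sec-Complete} the operator is semibounded and of order $2$. We attach to each domain a number $\ell(\Dom)\in[0,\infty]$. It takes finitely many values and filters $\G$ by linear sections, the smallest of which is $\mathfrak V$. Compared with the Friedrichs extension, $A_\Dom$ lacks on average $\ell(\Dom)\sqrt r/\pi$ eigenvalues, and its root vectors are complete if and only if $\ell(\Dom)=0$ (Theorem \ref{Complete}). For $n\ge2$, therefore, completeness can fail although Weyl's law holds. A similar defect in a counting function was found by Davies and Pushnitski \cite{DP} for resonances of graphs.

Section \ref{sec-High} contains the counterexample. Eigenvalues are removed by means of the partial fraction expansion of the reciprocal of an entire function, as in \cite{BY1}. The difficulty is that this calls for a nonlocal perturbation, whereas $A$ must be differential and only its domain may change. We overcome it with a transmutation operator in the style of Delsarte and Povzner. The resulting operator is a triangular system. We do not decide whether scalar or symmetric examples exist when $n\ge2$.

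Throughout, $\rho=n/m$ and $\DD_t=\{\lambda\in\C:|\lambda|<t\}$. Eigenvalues are counted with algebraic multiplicity, and measures converge vaguely, that is, against $C_0(\C)$, the continuous functions of compact support. The constants $C$, $c$ may change from line to line.

\section{Definitions and conventions}\label{sec-Def}

We work in the framework of \cite{GKM1}. Thus $M$ is a compact $n$-manifold with boundary, $x$ is a defining function, $E\to M$ is a Hermitian bundle of rank $p$, and $A\in x^{-m}\Diff^m_b(M;E)$, $m\ge1$, is $c$-elliptic. It acts in $H=x^{-m/2}L^2_b(M;E)$. Other weights reduce to this one by conjugation with a real power of $x$. A domain is a space $\Dom$ with $\Dom_{\min}\subset\Dom\subset\Dom_{\max}$. We need the following facts from \cite{Le,GM}, see also \cite[Section 4]{GKM1} and \cite[Section 4]{Kr}.
\begin{enumerate}[(a)]
\item Every $A_\Dom$ is closed and Fredholm, and $\Dom_{\max}$ embeds continuously in $x^{-m/2+\eps}H^m_b(M;E)$ for some $\eps>0$.
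\item If the boundary spectrum does not meet the line $\Im\sigma=-m/2$, then $\Dom_{\min}=x^{m/2}H^m_b(M;E)$.
\item The dimension of $\Dom_{\max}/\Dom_{\min}$ is finite. It is the total multiplicity of the boundary spectrum in the strip $|\Im\sigma|<m/2$.
\end{enumerate}

Let $a$ be the principal symbol of $A$, which over $\open M$ is the same as the $c$-symbol. For a measurable symbol $q$, homogeneous of degree $-m$, put
\begin{equation*}
\vv(q)=\vol\{\|q\|>1\},\quad\text{so that}\quad \vol\{\|q\|>t\}=t^{-\rho}\vv(q).
\end{equation*}
Here $\vol$ is the symplectic volume. In coordinates on the $c$-cotangent bundle it is $x^{n-1}dx\,dy\,d\xi\,d\eta$, so $\vv(a^{-1})<\infty$. The \emph{Weyl measure} $\mu_A$ is defined by
\begin{equation*}
\int\varphi\,d\mu_A=(2\pi)^{-n}\int_{T^*\open M}\ \sum_{z\in\spec a}\varphi(z)\,d\vol,\quad \varphi\in C_0(\C).
\end{equation*}
By homogeneity, $\mu_A(\DD_t)=c_At^\rho$ with $0<c_A<\infty$.

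If $\spec A_\Dom\ne\C$, then $A_\Dom$ has compact resolvent by (a). We write $\lambda_j(\Dom)$ for its eigenvalues and $N_\Dom(r)$ for the number of them in $\DD_r$.

\begin{definition}
The domain $\Dom$ \emph{obeys Weyl's law} if $\spec A_\Dom\neq\C$ and
\begin{equation*}
r^{-\rho}\sum_j\delta_{\lambda_j(\Dom)/r}\to\mu_A\quad\text{as }r\to\infty.
\end{equation*}
\end{definition}

This implies $N_\Dom(r)\sim c_Ar^\rho$. The property is unchanged when a constant is added to $A$.

For a compact operator $K$ with singular values $s_1(K)\ge s_2(K)\ge\cdots$, let
\begin{equation*}
\nu(r;K)=\#\{j:s_j(K)>1/r\},\quad \nu(K)=\limsup_{r\to\infty}r^{-\rho}\nu(r;K).
\end{equation*}
The function $\nu(r;\cdot)$ is additive on orthogonal sums, and Ky Fan's inequality gives $\nu(K+K')\le2^\rho(\nu(K)+\nu(K'))$. Let $Q$ be a classical pseudodifferential operator of order $-m$ on a bundle of rank $p$ over an $n$-manifold, with compactly supported kernel and principal symbol $q$. The theorem of Birman and Solomyak \cite{BS}, see also \cite{Po}, states that $r^{-\rho}\nu(r;Q)\to(2\pi)^{-n}\int\nu(1;q)\,d\vol$. We use only the consequence
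\begin{equation}\label{BS}
\nu(Q)\le p\,(2\pi)^{-n}\,\vv(q).
\end{equation}

Finally we recall two forms of the Weinstein--Aronszajn formula \cite[Chapter IV]{GK}. If $K_0$, $K_1$ are compact and differ by an operator of finite rank, then $\det\big((1-\lambda K_1)(1-\lambda K_0)^{-1}\big)$ is meromorphic. Its order at $\lambda\neq0$ is the multiplicity of $1/\lambda$ for $K_1$ minus that for $K_0$. Likewise, if $T_0$, $T_1$ have compact resolvents and $(T_1-\lambda)^{-1}-(T_0-\lambda)^{-1}$ has finite rank and trace $-F'/F$, with $F$ meromorphic, then
\begin{equation}\label{WA}
(\text{multiplicity of $\lambda$ for }T_1)-(\text{multiplicity of $\lambda$ for }T_0)=\operatorname{ord}_\lambda F.
\end{equation}

\section{Limit distributions}\label{sec-Limits}

This section is about compact operators in an arbitrary Hilbert space. For such an operator $K$ let
\begin{equation*}
\mu_{K,r}=r^{-\rho}\sum_\beta\delta_{1/(r\beta)},
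\end{equation*}
where $\beta$ runs over the nonzero eigenvalues. We call $K$ \emph{block diagonal} if it is unitarily equivalent to an orthogonal sum of $p\times p$ matrices and a zero operator.

\begin{theorem}\label{Domination}
Suppose that $\nu(K)<\infty$. Suppose also that there are block diagonal compact operators $K_l$ such that $\nu(K-K_l)\to0$ and such that the iterated limit $\mu_*=\lim_{l\to\infty}\lim_{r\to\infty}\mu_{K_l,r}$ exists. Then
\begin{equation}\label{MassBound}
\mu_{K,r}(\DD_t)\le Ct^\rho,\quad \mu_*(\DD_t)\le Ct^\rho\quad\text{for all }r,t>0.
\end{equation}
If $\mu$ is the limit of $\mu_{K,r}$ along a sequence $r\to\infty$, then there is $v\in L^1_{\mathrm{loc}}(\C)$ with
\begin{equation*}
v\ge0,\quad \Delta v=2\pi(\mu_*-\mu),
\end{equation*}
whose mean over the circle $|\lambda|=t$ is, for almost every $t$,
\begin{equation}\label{Mean}
J(t)=\int_0^t(\mu_*-\mu)(\DD_s)\,\frac{ds}s .
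\end{equation}
\end{theorem}

\begin{proof}
We have $\nu(r;K)\le Cr^\rho$ for all $r>0$. The numbers $\nu(K_l)$ are bounded. So after replacing finitely many blocks of each $K_l$ by zero, which affects no hypothesis, the same inequality holds for all $K_l$ with a single constant. Thus $s_j\le Cj^{-1/\rho}$ for all these operators. Weyl's inequality $|\beta_j|^j\le s_1\cdots s_j$ gives the same bound for the eigenvalues, with another constant. This proves \eqref{MassBound}, and the same bound for $\mu_{K_l,r}$.

Let $l=l(r)$ tend to infinity so slowly that $\mu^0_r=\mu_{K_{l(r)},r}\to\mu_*$ and that $r(K-K_{l(r)})$ has at most $\eps r^\rho$ singular values larger than $\eps$, where $\eps=\eps(r)\to0$. Put $B=rK_{l(r)}$. Cutting the singular value decomposition of $rK-B$ at $\eps$, we get
\begin{equation}\label{Split}
rK=B+F+Z,\quad \|Z\|\le\eps,\quad \rank F\le\eps r^\rho,\quad s_j(B),\,s_j(F)\le Crj^{-1/\rho}.
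\end{equation}

Fix $R\ge1$. Write $B=B_1+B_2$, where $B_1$ consists of the blocks of norm greater than $1/(4R)$. Then $\rank B_1\le C_Rr^\rho$ and $B_1B_2=0$. For $\lambda\in\DD_R$ and large $r$, the operator $G=(1-\lambda(B_2+Z))^{-1}$ exists and has norm at most $2$. Since $B_1G=B_1+\lambda B_1ZG$,
\begin{equation*}
(1-\lambda rK)G=1-\lambda B_1+X,\quad X=-\lambda FG-\lambda^2B_1ZG.
\end{equation*}
The functions $d(\lambda)=\det\big((1-\lambda rK)G\big)$ and $d_0(\lambda)=\det(1-\lambda B_1)$ are holomorphic in $\DD_R$ and equal to $1$ at the origin. Therefore $w_r=r^{-\rho}\log|d_0/d|$ satisfies $\Delta w_r=2\pi(\mu^0_r-\mu_{K,r})$ in $\DD_R$. By Jensen's formula, its mean over the circle $|\lambda|=t<R$ is
\begin{equation*}
J_r(t)=\int_0^t(\mu^0_r-\mu_{K,r})(\DD_s)\,\frac{ds}{s}.
\end{equation*}
Note that $|J_r(t)|\le Ct^\rho$ with $C$ independent of $R$.

We claim that the negative part of $w_r$ tends to $0$ in $L^1(\DD_R)$. Let $0<\delta<4^{-p}$ and $Y=(1-\lambda B_1)^{-1}$. Let $\Theta$ act as the scalar
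\begin{equation*}
\theta_b=\max\{1,\delta\|(1-\lambda b)^{-1}\|\}
\end{equation*}
on each block $b$ of $B_1$, and as the identity on the complement. Then $\|\Theta^{-1}\|\le1$ and $\|Y\Theta^{-1}\|\le1/\delta$. The operator $(1+XY)\Theta^{-1}$ is the identity outside a finite dimensional reducing subspace, and its $j$-th singular value there is at most $1+s_j(X)/\delta$. As $d/d_0=\det(1+XY)$, we obtain
\begin{equation}\label{DetBound}
\log|d/d_0|\le\sum_j\log\big(1+s_j(X)/\delta\big)+p\sum_b\log\theta_b .
\end{equation}
Now $s_{2j-1}(X)\le2Rs_j(F)+2R^2\eps s_j(B_1)$. By \eqref{Split}, the first sum in \eqref{DetBound} is at most
\begin{equation*}
2r^\rho\int_0^\infty\log\Big(1+C_R\delta^{-1}t^{-1/\rho}\big(1_{\{t\le\eps\}}+\eps1_{\{t\le C_R\}}\big)\Big)\,dt,
\end{equation*}
which is $o(r^\rho)$ for fixed $\delta$, uniformly in $\lambda$.

For the second sum we use $\|(1-\lambda b)^{-1}\|\le(1+R\|b\|)^{p}/|\det(1-\lambda b)|$. With $\eta=\delta^{1/(2p)}<1/2$ this gives
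\begin{equation*}
\log\theta_b\le\log^+\big(\delta^{1/2}(1+R\|b\|)^p\big)+\sum_{\beta\in\spec b}\log^+\frac{\eta}{|1-\lambda\beta|}.
\end{equation*}
Each term of the last sum vanishes on $\DD_R$ unless $|\beta|>1/(2R)$, and then its integral is at most $\pi\eta^2/(2|\beta|^2)\le2\pi R^2\eta^2$. The $j$-th largest block has norm at most $Crj^{-1/\rho}$. Hence
\begin{equation*}
r^{-\rho}\int_{\DD_R}\sum_b\log\theta_b\le C_R\eta^2+\pi R^2\int_0^{C_R}\log^+\big(\delta^{1/2}(1+C_Rt^{-1/\rho})^p\big)\,dt.
\end{equation*}
The right side does not depend on $r$ and tends to $0$ with $\delta$. The claim follows.

By the claim and the bound on $J_r$, the $w_r$ are bounded in $L^1(\DD_R)$. Along a subsequence of the given sequence they converge weakly to a nonnegative measure $v_R$ on $\DD_R$ with $\Delta v_R=2\pi(\mu_*-\mu)$. By dominated convergence $J_r\to J$, so $v_R$ and the function $J(|\lambda|)$ agree on radial test functions. In particular $v_R(\DD_t)\le Ct^{\rho+2}$ for $t\le R$, with $C$ independent of $R$. Let $v$ be a weak limit of the $v_R$ as $R\to\infty$. Its Laplacian is a measure, so $v$ is a locally integrable function. It has all the stated properties.
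\end{proof}

\begin{corollary}\label{Sector}
In the situation of Theorem \ref{Domination}, let $\Lambda$ be an open sector with vertex $0$ and opening greater than $\pi/\rho$. If $\mu_*(\Lambda)=0$, then $v=0$ almost everywhere in $\Lambda$, and $\mu(\Lambda)=0$.
\end{corollary}

\begin{proof}
In $\Lambda$ we may take $v$ to be superharmonic. If it is not identically zero, it is everywhere positive. Choose a closed sector $\{\alpha\le\arg\lambda\le\alpha+\theta\}\subset\Lambda\cup\{0\}$ with $\theta>\pi/\rho$. By lower semicontinuity, $v\ge c>0$ on its arc $|\lambda|=1$. Since $v\ge0$, the minimum principle gives
\begin{equation*}
v(\lambda)\ge c|\lambda|^{\pi/\theta}\sin\big(\pi(\arg\lambda-\alpha)/\theta\big)
\end{equation*}
in the part of this sector where $|\lambda|<1$. So $J(t)\ge c't^{\pi/\theta}$ for almost all $t<1$, with $c'>0$. This contradicts $J(t)\le Ct^\rho$ as $t\to0$. Thus $v=0$ in $\Lambda$, and so $\mu=\mu_*=0$ there.
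\end{proof}

\section{Domains and Weyl's law}\label{sec-Weyl}

We return to the cone operator $A$.

\begin{theorem}\label{Weyl}
Let $\Dom$ be any domain such that $\spec A_\Dom\ne\C$.
\begin{enumerate}[$(i)$]
\item Let $\Lambda$ be an open sector of opening greater than $\pi m/n$ containing no eigenvalue of the symbol. Then each closed sector in $\Lambda\cup\{0\}$ contains only $o(r^{n/m})$ eigenvalues of $A_\Dom$ of modulus at most $r$.
\item Suppose that the eigenvalues of the symbol lie on finitely many rays, and that each component of the complement of these rays has opening greater than $\pi m/n$. Then $\Dom$ obeys Weyl's law.
\end{enumerate}
In particular, $\Dom$ obeys Weyl's law if the eigenvalues of the symbol are positive and $2n>m$, or if they are real and $n>m$.
\end{theorem}

After adding a constant to $A$ we may assume that $K=A_\Dom^{-1}$ exists. Two lemmas will show that Theorem \ref{Domination} applies to $K$.

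\begin{lemma}\label{Layer}
We have $\nu(K)<\infty$, and $\nu(1_{\{x<\delta\}}K)\to0$ as $\delta\to0$.
\end{lemma}

\begin{proof}
In the variable $t=-\log x$ a collar of the boundary is a half cylinder, and $H^m_b$ is its usual Sobolev space. On the piece $j\le t\le j+1$, the embedding $H^m\to L^2$ satisfies $\nu(r;\cdot)\le Cr^\rho$ for all $r>0$, with $C$ independent of $j$. By (a), $1_{\{t>j_0\}}K$ factors, with a bound independent of $j_0$, through the orthogonal sum over $j\ge j_0$ of these embeddings multiplied by $e^{-\eps j}$. Hence $\nu(1_{\{t>j_0\}}K)\le C\sum_{j\ge j_0}e^{-\eps\rho j}$. The rest of $M$ is one more compact piece.
\end{proof}

\begin{lemma}\label{Blocks}
There are block diagonal compact operators $K_l$ with $\nu(K-K_l)\to0$ and $\lim_l\lim_r\mu_{K_l,r}=\mu_A$.
\end{lemma}

\begin{proof}
Let $\eps=1/l$. By Lemma \ref{Layer} there is $\chi\in C_0^\infty(\open M)$ with $\nu((1-\chi)K)<\eps$ and $\vv((1-\chi)a^{-1})<\eps$. Let $Q$ be a properly supported parametrix of $A$ in $\open M$, so that $QA=1-S$ with $S$ smoothing. Then $\chi K=\chi Q+\chi SK$ and $\nu(\chi SK)=0$. Hence $\nu(K-\chi Q)\le C\eps$.

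Choose finitely many disjoint coordinate cubes $U_j\Subset\open M$, orthonormal frames of $E$ over their closures, and points $y_j\in U_j$. Let $q_l$ be the symbol equal to $a(y_j,\eta)^{-1}$ over $U_j$, and to zero elsewhere. We can arrange that $\vv(a^{-1}-q_l)<\eps$. To do so, first exhaust all but a small part of $M$ by cubes, then subdivide them and use uniform continuity.

The frames and the square root of the density identify the square integrable sections over $U_j$ unitarily with $L^2(\mathbb T_j;\C^p)$, where $\mathbb T_j$ is the torus obtained from the cube. Let $Q_j$ be the Fourier multiplier on $\mathbb T_j$ that equals $a(y_j,\eta)^{-1}$ at the nonzero points $\eta$ of the dual lattice, and $0$ at $\eta=0$. Let $K_l$ be the orthogonal sum of the $Q_j$, extended by zero. It is block diagonal.

Take $\chi_j\in C_0^\infty(U_j)$ with $\vv\big((1-\sum\chi_j^2)q_l\big)<\eps$. Applying \eqref{BS} on each torus and summing, we get $\nu(K_l-\sum\chi_jQ_j\chi_j)\le C\eps$. The operator $\chi Q-\sum\chi_jQ_j\chi_j$ is pseudodifferential on $\open M$, with compactly supported kernel and principal symbol $\chi a^{-1}-\sum\chi_j^2q_l$. So by \eqref{BS} it also has $\nu\le C\eps$. Altogether $\nu(K-K_l)\le C\eps$, with $C$ independent of $l$.

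For $\varphi\in C_0(\C)$ and a matrix $b$, let $\tilde\varphi(b)$ be the sum of $\varphi(1/\beta)$ over the nonzero eigenvalues $\beta$ of $b$. This function is bounded and continuous, and it vanishes for small $\|b\|$. The integrals $\int\varphi\,d\mu_{K_l,r}$ are Riemann sums which converge, as $r\to\infty$, to $(2\pi)^{-n}\int\tilde\varphi(q_l)\,d\vol$. Now $q_l\to a^{-1}$ in measure, and the sets $\{\|a^{-1}\|>t\}$ have finite volume. So these limits tend to $(2\pi)^{-n}\int\tilde\varphi(a^{-1})\,d\vol=\int\varphi\,d\mu_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Weyl}]
Theorem \ref{Domination} applies with $\mu_*=\mu_A$. By \eqref{MassBound}, every sequence $r\to\infty$ has a subsequence along which $\mu_{K,r}$ converges to some $\mu$, and $\mu(\{0\})=0$. In case (i), Corollary \ref{Sector} gives $\mu(\Lambda\cup\{0\})=0$ for each such limit, which implies the assertion. In case (ii) it gives $v=0$ almost everywhere in $\C$. Thus each such limit equals $\mu_A$.
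\end{proof}

For a general symbol the same argument shows that Weyl's law can fail only through a shortage of eigenvalues. If $A_\Dom$ is invertible, put $\Phi_\Dom(r)=\int_0^rN_\Dom(s)\,ds/s$.

\begin{proposition}\label{Shortage}
If $A_\Dom$ is invertible, then $\limsup_{r\to\infty}r^{-\rho}\Phi_\Dom(r)\le c_A/\rho$. The domain obeys Weyl's law if and only if $r^{-\rho}\Phi_\Dom(r)\to c_A/\rho$.
\end{proposition}

\begin{proof}
If $\mu_{K,r}\to\mu$ along a sequence, then \eqref{MassBound} and \eqref{Mean} show that along it $r^{-\rho}\Phi_\Dom(tr)\to c_At^\rho/\rho-J(t)$ for every $t>0$. The function $J$ is continuous and nonnegative, which gives the inequality. If $r^{-\rho}\Phi_\Dom(r)\to c_A/\rho$, then $J=0$. Hence $v=0$ and $\mu=\mu_A$. The converse is immediate.
\end{proof}

\begin{theorem}\label{AlmostAll}
Let $A$ be any $c$-elliptic cone operator. If one domain obeys Weyl's law, then almost every $\Dom\in\G$ does.
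\end{theorem}

\begin{proof}
Let $\Dom_0$ obey Weyl's law, and assume as we may that $K_0=A_{\Dom_0}^{-1}$ exists. The domains on which $A$ is invertible are those complementary to $\ker A_{\Dom_{\max}}$, cf.\ \cite[Section 5]{GKM1}. They form an affine chart of $\G$, of full measure. The inverses are the operators $K_0+Z$, where $Z$ vanishes on the range of $A_{\Dom_{\min}}$ and maps into $\ker A_{\Dom_{\max}}$. We write $\Dom_Z$ for the corresponding domain.

The function $F_Z(\lambda)=\det\big(1-\lambda Z(1-\lambda K_0)^{-1}\big)$ is a polynomial of bounded degree in $Z$, and it equals $1$ when $Z=0$ or $\lambda=0$. Jensen's formula gives
\begin{equation*}
\Phi_{\Dom_Z}(r)\ge\Phi_{\Dom_0}(r)-h(r,Z),\quad h(r,Z)=\frac1{2\pi}\int_0^{2\pi}\log^+\frac{1}{|F_Z(re^{i\theta})|}\,d\theta.
\end{equation*}
For polynomials $P$ of bounded degree with $P(0)=1$, the integral of $\log^+(1/|P|)$ over a fixed ball is uniformly bounded. So the integral of $h(r,\cdot)$ over that ball is bounded independently of $r$. With $r_j=j^{2/\rho}$ it follows that $\sum_jr_j^{-\rho}h(r_j,Z)<\infty$ for almost every $Z$. Since $\Phi_{\Dom_Z}$ is increasing and $r_{j+1}/r_j\to1$, we have $\liminf r^{-\rho}\Phi_{\Dom_Z}(r)\ge c_A/\rho$ for these $Z$. Proposition \ref{Shortage} completes the proof.
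\end{proof}

\section{Completeness}\label{sec-Complete}

In this section $m=2$, and $A$ is symmetric and bounded below on $C_0^\infty(\open M;E)$. Adding a constant, we assume $A\ge1$. Let $T$ be the Friedrichs extension and $\Dom_F$ its domain. By a linear section of $\G$ we mean its intersection with a projective subspace in the Pl\"ucker embedding.

\begin{theorem}\label{Complete}
There is a function $\ell:\G\to[0,\infty]$ with the following properties.
\begin{enumerate}[$(i)$]
\item It takes finitely many values, and each set $\{\ell\ge t\}$ is a linear section of $\G$. Moreover $\ell(\Dom_F)=0$, and $\ell(\Dom)=\infty$ if and only if $\spec A_\Dom=\C$.
\item If $\ell(\Dom)<\infty$ and $\varphi\in C_0^\infty(\C)$, then as $r\to\infty$
\begin{equation*}
\sum_j\varphi\Big(\frac{\lambda_j(\Dom)}r\Big)-\sum_j\varphi\Big(\frac{\lambda_j(\Dom_F)}r\Big)=-\frac{\ell(\Dom)}{\pi}\sqrt r\int_0^\infty\varphi(s^2)\,ds+o(\sqrt r).
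\end{equation*}
\item If $\ell(\Dom)=0$, the root vectors of $A_\Dom$ are complete in $H$. If $0<\ell(\Dom)<\infty$, their closed span has infinite codimension.
\end{enumerate}
\end{theorem}

We begin with the reduction of Vishik and Birman, see \cite{Gr}. Let $\KK=\ker A_{\Dom_{\max}}$ and $d=\dim\KK$, and let $P$ be the orthogonal projection on $\KK$ in $H$. Put
\begin{equation*}
\Gamma_0u=u-T^{-1}Au,\quad \Gamma_1u=PAu.
\end{equation*}
The map $(\Gamma_0,\Gamma_1):\Dom_{\max}\to\KK\oplus\KK$ sends $\phi+T^{-1}\psi$ to $(\phi,\psi)$, so it is onto. Its kernel is $\Dom_{\min}$, because the range of $A_{\Dom_{\min}}$ is $\KK^\perp$. Each $\Dom\in\G$ is therefore the kernel of $B_0\Gamma_0+B_1\Gamma_1$ for a $d\times2d$ matrix $(B_0\ B_1)$ of rank $d$. Up to order and signs, the maximal minors of this matrix are the Pl\"ucker coordinates of $\Dom$.

For $\lambda\notin\spec T$ let
\begin{gather*}
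R(\lambda)=(T-\lambda)^{-1},\quad\gamma(\lambda)=TR(\lambda),\quad\MM(\lambda)=\lambda P\gamma(\lambda)|_\KK,\\
\CC(\lambda)=B_0+B_1\MM(\lambda),\quad F_\Dom(\lambda)=\det\CC(\lambda).
\end{gather*}
Then $\gamma(\lambda)$ maps $\KK$ onto $\ker(A_{\Dom_{\max}}-\lambda)$, and on $\KK$ we have $\Gamma_0\gamma=1$ and $\Gamma_1\gamma=\MM$. So $A_\Dom-\lambda$ is invertible exactly when $F_\Dom(\lambda)\ne0$, and then
\begin{equation}\label{Krein}
(A_\Dom-\lambda)^{-1}=R(\lambda)-\gamma(\lambda)\CC(\lambda)^{-1}B_1P\gamma(\lambda).
\end{equation}
Since $\MM'=P\gamma^2|_\KK$, the trace of the correction term is $-F_\Dom'/F_\Dom$. Thus \eqref{WA} holds with $F=F_\Dom$. For $\lambda=k^2$ with $\Im k>0$, the spectral theorem gives
\begin{equation}\label{PolyBounds}
\|R(\lambda)\|\le\frac1{|k|\Im k},\quad\|\gamma(\lambda)\|\le\frac{2|k|}{\Im k},\quad\|\MM(\lambda)\|\le\frac{2|k|^3}{\Im k}.
\end{equation}

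We shall use functions of bounded type in the half plane $\Im k>0$, that is, holomorphic quotients of bounded holomorphic functions \cite[Chapter 1]{dB}. They form an algebra containing the polynomials and the functions with nonnegative imaginary part. The mean type $h(F)=\limsup_{s\to\infty}s^{-1}\log|F(is)|$ is finite for $F\not\equiv0$, and it is additive on products. If $|F|\le C|k|^N$ for $\Im k\ge1$, then $|F|\le C|k|^Ne^{h(F)\Im k}$ there. We also need that for $F\not\equiv0$
\begin{equation}\label{Area}
\int_{|k|<t,\ \Im k>0}\big|\log|F(k)|-h(F)\Im k\big|=o(t^3)\quad\text{as } t\to\infty,
\end{equation}
the integral being with respect to area. Indeed, by Nevanlinna's representation, $\log|F|-h(F)\Im k$ is the Poisson integral of a signed measure $\varsigma$ with $\int(1+s^2)^{-1}d|\varsigma|(s)<\infty$, minus the Green potential of a sequence $z_j$ with $\sum\Im z_j/(1+|z_j|^2)<\infty$. Over the half disc, the Poisson kernel at $s$ has integral at most $Ct^3/(t^2+s^2)$, and the Green function at $z_j$ has integral at most $Ct^3\Im z_j/(t^2+|z_j|^2)$. Dominated convergence now gives \eqref{Area}.

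The matrix $\MM(k^2)/k$ has nonnegative imaginary part, because $kt/(t-k^2)$ does for $t>0$. So the entries of $\CC(k^2)$ are of bounded type, and so are its minors. We define
\begin{equation*}
\ell(\Dom)=-\limsup_{s\to\infty}s^{-1}\log|F_\Dom(-s^2)|,
\end{equation*}
which is nonnegative by \eqref{PolyBounds}.

\begin{proof}[Proof of Theorem \ref{Complete}, (i) and (ii)]
We have $\ell(\Dom)=\infty$ if and only if $F_\Dom\equiv0$, that is, if and only if $\spec A_\Dom=\C$. For $\Dom_F$ we may take $B_0=1$ and $B_1=0$, so $\ell(\Dom_F)=0$. By the Cauchy--Binet formula, $F_\Dom$ depends linearly on the Pl\"ucker coordinates. The coordinate vectors for which the mean type is at most $-t$ form a linear space. These spaces are nested, so only finitely many are distinct. This proves (i).

By \eqref{WA}, the left side of (ii) is $(2\pi)^{-1}\int_\C\Delta\varphi(z)\log|F_\Dom(rz)|$. By \eqref{Area}, $r^{-1/2}\log|F_\Dom(rz)|\to-\ell(\Dom)\Im\sqrt z$ in $L^1_{\mathrm{loc}}(\C)$, where $\Im\sqrt z\ge0$. The Laplacian of $\Im\sqrt z$ is the measure $t^{-1/2}dt$ on the positive axis, and (ii) follows.
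\end{proof}

For $\ell(\Dom)<\infty$ let $\NN_\Dom$ be the space of $f\in H$ for which $(A_\Dom-\lambda)^{-1}f$ extends to an entire function. These are the vectors annihilated by all the Riesz projections. The adjoint of $A_\Dom$ is $A_{\Dom^*}$ for some $\Dom^*\in\G$, and $\NN_{\Dom^*}$ is the orthogonal complement of the root vectors of $A_\Dom$. The two operators have conjugate eigenvalues, so $\ell(\Dom^*)=\ell(\Dom)$ by (ii). Part (iii) therefore follows from the next two lemmas.

\begin{lemma}
If $\ell(\Dom)=0$, then $\NN_\Dom=0$.
\end{lemma}

\begin{proof}
Let $f\in\NN_\Dom$ and $u(\lambda)=(A_\Dom-\lambda)^{-1}f$. By \eqref{Krein}, \eqref{PolyBounds} and Cramer's rule,
\begin{equation*}
\log^+\|u(k^2)\|\le C\log(2+|k|)+C\log^+\frac1{\Im k}+\log^+\frac1{|F_\Dom(k^2)|},\quad\Im k>0.
\end{equation*}
The left side is subharmonic and even in $k\in\C$. So \eqref{Area} and the mean value inequality give $\log^+\|u(k^2)\|=o(|k|)$.

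Next we use an estimate of Agmon type. Let $\psi\in C_0^\infty(\open M)$ be real and equal to $1$ on a given compact set $\Omega$. Put $\zeta=e^{\delta s\psi}-1$. If $w\in H$ and $(A+s^2)w=0$, the identity $[\zeta,[\zeta,A]]=-2a(d\zeta)$ gives
\begin{equation*}
s^2\|\zeta w\|^2\le\big((A+s^2)\zeta w,\zeta w\big)=\big(a(d\zeta)w,w\big)\le C\delta^2s^2\|(\zeta+1)w\|^2.
\end{equation*}
Choose $\delta>0$ with $C\delta^2\le1/4$. Then $\|\zeta w\|\le\|w\|$, so $\|1_\Omega w\|\le(e^{\delta s}-1)^{-1}\|w\|$.

Apply this to $w=u(-s^2)-R(-s^2)f$, whose norm is at most $e^{o(s)}$. We find that $1_\Omega u(-s^2)\to0$ as $s\to\infty$. An entire function of zero exponential type that is bounded on a line is constant. Hence $1_\Omega u(k^2)\equiv0$. Since $\Omega$ was arbitrary, $u=0$ and $f=0$.
\end{proof}

\begin{lemma}
If $0<\ell(\Dom)<\infty$, then $\dim\NN_\Dom=\infty$.
\end{lemma}

\begin{proof}
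Write $\ell=\ell(\Dom)$. The adjugate of $\CC(k^2)$ has determinant $F_\Dom(k^2)^{d-1}$. So the largest mean type $-\sigma$ of its entries satisfies $0\le\sigma\le(d-1)\ell/d<\ell$. Let $e(k)$ be a column containing an entry of that type. Then, for some $N$ and all $\Im k\ge1$,
\begin{equation*}
|e(k)|\le C|k|^Ne^{-\sigma\Im k},\quad|\CC(k^2)e(k)|\le C|k|^Ne^{-\ell\Im k}.
\end{equation*}
For $\sigma<\alpha<\ell$ put $g_\alpha(k)=e^{-i\alpha k}k^{-N-2}e(k)$. Then $\CC(k^2)g_\alpha(k)$ is bounded for $\Im k\ge1$. By the Paley--Wiener theorem,
\begin{equation*}
g_\alpha(k)=\int_{\sigma-\alpha}^\infty e^{ikt}G_\alpha(t)\,dt,\quad\Im k>1,
\end{equation*}
with $e^{-t}G_\alpha\in L^2$. Define the entire $\KK$-valued function
\begin{equation*}
c_\alpha(\lambda)=2\int_{\sigma-\alpha}^0\cos(t\sqrt\lambda)\,G_\alpha(t)\,dt.
\end{equation*}
The function $c_\alpha(k^2)$ is bounded for $0\le\Im k\le2$, and $c_\alpha(k^2)-g_\alpha(k)$ is bounded for $\Im k\ge2$. So $\limsup s^{-1}\log|c_\alpha(-s^2)|=\alpha-\sigma$, and the $c_\alpha$ are linearly independent.

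Take the linear combinations of the $c_\alpha$ that vanish at $\lambda=0$, and divide them by $\lambda$. We obtain an infinite dimensional space of entire functions $c$ for which $tc(t)$ is bounded on $t\ge0$ and, by \eqref{PolyBounds},
\begin{equation}\label{CBound}
|\CC(k^2)c(k^2)|\le C(1+|k|)^3(1+1/\Im k),\quad\Im k>0.
\end{equation}
Given such a $c$, write $c=\sum c^j\phi_j$ in a basis of $\KK$ and put
\begin{equation*}
f=-\sum_jTc^j(T)\phi_j,\quad u(\lambda)=\gamma(\lambda)c(\lambda)+R(\lambda)f=\sum_jT\,\frac{c^j(\lambda)-c^j(T)}{T-\lambda}\,\phi_j.
\end{equation*}
The last expression shows that $u$ is entire. Since $(A-\lambda)u(\lambda)=f$, it is entire with values in $\Dom_{\max}$. Hence
\begin{equation*}
b(\lambda)=(B_0\Gamma_0+B_1\Gamma_1)u(\lambda)=\CC(\lambda)c(\lambda)+B_1P\gamma(\lambda)f
\end{equation*}
is entire, and $b(k^2)$ satisfies the bound in \eqref{CBound}. The mean value inequality for $\log|b(k^2)|$ on discs of radius $1$ gives $|b(k^2)|\le C(1+|k|)^3$. So $b$ is a polynomial of degree at most $1$.

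The linear map $c\mapsto b$ therefore has an infinite dimensional kernel. For $c$ in this kernel, $u(\lambda)\in\Dom$ for all $\lambda$, so $f\in\NN_\Dom$. If $f=0$, then $u=0$ and $c=\Gamma_0u=0$. Thus $c\mapsto f$ is injective on the kernel.
\end{proof}

\begin{example}
Let $A$ be $1$ plus the nonnegative Laplacian on $S^2$, blown up at two antipodal points $\pm q$. Let $\Dom$ consist of the elements of $\Dom_{\max}$ that tend to $0$ at $q$. Up to a constant, $F_\Dom(\lambda)$ is the value at $(q,-q)$ of the resolvent kernel of the sphere, namely $1/\big(4\cos(\pi\sqrt{\lambda-3/4})\big)$. So $\ell(\Dom)=\pi$, the distance between the two points. This domain obeys Weyl's law, and its root vectors are incomplete.
\end{example}

\section{Operators of high order}\label{sec-High}

A symbol with positive eigenvalues has even order. The following theorem thus shows that the condition $2n>m$ in Theorem \ref{Weyl} is sharp in every case.

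\begin{theorem}\label{Counter}
Let $n\ge1$, and let $m\ge2n$ be even. There are a cone operator $A$ of order $m$ with positive definite $c$-symbol on a compact connected $n$-manifold, and a domain $\Dom$, such that $\spec A_\Dom$ is a discrete subset of $[1,\infty)$ and
\begin{equation*}
\liminf_{r\to\infty}r^{-n/m}N_\Dom(r)<c_A.
\end{equation*}
\end{theorem}

For $n=1$ take $D_x^m$ on an interval, with zero Cauchy data at one end. From now on $n\ge2$. Note that $\rho\le1/2$.

We first choose the eigenvalues to be removed. On $S^n\subset\R^{n+1}$ let
\begin{equation*}
\Omega_j=-\sum_{1\le\alpha<\beta\le j+1}(y_\alpha\partial_\beta-y_\beta\partial_\alpha)^2,\quad L=1+\sum_{j=1}^n2^{(j-1)/n}\Omega_j,\quad A_2=L^{m/2}.
\end{equation*}
The $\Omega_j$ are nonnegative, and $\Omega_n$ is the Laplacian. So $A_2\ge1$ is a selfadjoint differential operator with positive symbol. Let $q=(1,0,\dots,0)$.

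\begin{lemma}\label{Removal}
There are a set $S$ of eigenvalues of $A_2$, whose counting function satisfies $n_S(r)\sim cr^\rho$ with $c>0$, and a function $w\in C^\infty([0,\pi]\times S^n)$, such that
\begin{equation}\label{Cauchy}
D_t^mw=A_2w,\quad\partial_t^jw|_{t=0}=0\ \text{ for }1\le j<m,
\end{equation}
and such that $f=w|_{t=0}$ satisfies
\begin{equation}\label{Reciprocal}
\big((A_2-\lambda)^{-1}f\big)(q)=\frac1{\Pi(\lambda)},\quad\Pi(\lambda)=\prod_{\mu\in S}\Big(1-\frac\lambda\mu\Big).
\end{equation}
\end{lemma}

\begin{proof}
For integers $0\le l_1\le\dots\le l_n$, consider the spherical harmonic
\begin{equation*}
\phi_l=(y_1+iy_2)^{l_1}\prod_{j=2}^nR_j^{d_j}\,C_{d_j}^{(l_{j-1}+(j-1)/2)}(y_{j+1}/R_j).
\end{equation*}
Here $d_j=l_j-l_{j-1}$, $R_j^2=y_1^2+\dots+y_{j+1}^2$, and $C_d^{(\alpha)}$ is the Gegenbauer polynomial. It satisfies $\Omega_j\phi_l=l_j(l_j+j-1)\phi_l$ for all $j$, see \cite[Chapter IX]{Vi}. Let $\Lambda_l$ be its eigenvalue for $L$.

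We use only those $l$ for which all $d_j$ are even, and call the numbers $\mu=\Lambda_l^{m/2}$ admissible. For $\alpha\ge1/2$ and even $d$, we have $|C_d^{(\alpha)}(0)|\ge2^{-d/2}$ and $|C_d^{(\alpha)}|\le2^{d+2\alpha}$ on $[-1,1]$. So the eigenfunction $\psi_\mu=\phi_l/\phi_l(q)$ has supremum at most $\exp(C\mu^{1/m})$. By elliptic estimates its derivatives obey the same bound, up to powers of $\mu$.

For $l\ne l'$, the difference $\Lambda_l-\Lambda_{l'}$ is a nonzero element of $\mathbb Z[2^{1/n}]$ whose conjugates are $O(\Lambda_l+\Lambda_{l'})$. Its norm is a nonzero integer. So different $l$ give different admissible numbers, and these satisfy
\begin{equation}\label{Gaps}
|\mu-\mu'|\ge c\mu^{-N}
\end{equation}
for some $N$. Counting lattice points in a convex set, we see that there are $c_0s^n+O(s^{n-1})$ admissible numbers below $s^m$, with $c_0>0$.

Put $\sigma=(n-\frac12)/m$ and $\rho'=(n-1)/m$, so that $1/m\le\rho'<\sigma<\rho$. Let $n_0(t)=\frac12c_0t^\rho+t^\sigma$ and $t_j=(\kappa j)^m$, with $\kappa$ a large constant. For large $j$, the interval $(t_j,t_{j+1}]$ contains more than $\lfloor n_0(t_{j+1})\rfloor-\lfloor n_0(t_j)\rfloor$ admissible numbers. We put exactly that many of them into $S$. Then $|n_S(t)-n_0(t)|\le Ct^{\rho'}$ for all $t>0$.

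Insert this in the formula
\begin{equation*}
\log|\Pi(\lambda)|=\Re\int_0^\infty\frac{-\lambda\,n_S(t)}{t(t-\lambda)}\,dt .
\end{equation*}
For large $\lambda$ at distance at least $|\lambda|^{-N-2}$ from the positive axis, we get
\begin{equation*}
\log|\Pi(\lambda)|=\frac{\pi c_0}{2\sin\pi\rho}\Re(-\lambda)^\rho+\frac\pi{\sin\pi\sigma}\Re(-\lambda)^\sigma+O(|\lambda|^{\rho'}\log|\lambda|).
\end{equation*}
The first term is nonnegative because $\rho\le1/2$. This is where $m\ge 2n$ is essential. Since $\sigma<1/2$, it follows that $\log|\Pi(\lambda)|\ge c|\lambda|^\sigma$ for such $\lambda$.

For $\mu\in S$ and $\eta=\mu^{-N-2}$, \eqref{Gaps} gives
\begin{equation*}
\frac{|\Pi(\mu+i\eta)|}{\eta|\Pi'(\mu)|}=\prod_{\mu'\ne\mu}\Big|1+\frac{i\eta}{\mu-\mu'}\Big|\le\exp\Big(\eta\sum_{\mu'\ne\mu}\frac1{|\mu-\mu'|}\Big)\le C.
\end{equation*}
Therefore $|\Pi'(\mu)|\ge c\exp(c\mu^\sigma)$. Moreover,
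\begin{equation}\label{Partial}
\frac1{\Pi(\lambda)}=\sum_{\mu\in S}\frac1{\Pi'(\mu)(\lambda-\mu)}.
\end{equation}
Indeed, the difference of the two sides is entire. It has order at most $\rho<1$, because its product with $\Pi$ does, and it tends to $0$ along the imaginary axis. So it vanishes by the Phragm\'en--Lindel\"of principle.

Finally let
\begin{equation*}
w(t,y)=-\sum_{\mu\in S}\frac{\psi_\mu(y)}{\Pi'(\mu)}\cdot\frac1m\sum_{\zeta^m=1}\exp(i\zeta\mu^{1/m}t).
\end{equation*}
Since $\sigma>1/m$, the series converges in $C^\infty$. Each term satisfies \eqref{Cauchy}, and \eqref{Reciprocal} follows from \eqref{Partial} and $\psi_\mu(q)=1$.
\end{proof}

Let $M=[0,\pi]\times S^{n-1}$ be the sphere blown up at $\pm q$. Let $\vartheta\in[0,\pi]$ be the distance from $q$, let $\theta$ be the variable in $S^{n-1}$, and put $x=\sin\vartheta$. Then $A_2$ is a cone operator on $M$ with positive $c$-symbol. The next lemma trades the source $f$ for a differential coupling. For $g\in L^2(0,\pi)$ define
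\begin{equation*}
(Wg)(y)=\int_0^{\vartheta(y)}w(t,y)g(t)\,dt.
\end{equation*}
This is a bounded operator into $L^\infty(S^n)$.

\begin{lemma}\label{Transmutation}
There is $V\in x^{-(m-1)}\Diff_b^{m-1}(M)$ such that for all $g\in H^m(0,\pi)$, regarded as functions of $\vartheta$,
\begin{equation*}
Vg+A_2Wg=WD^mg+\tau(g)f\ \text{ in }\open M,\quad\text{where }\tau(g)=(-1)^{m/2}g^{(m-1)}(0).
\end{equation*}
\end{lemma}

\begin{proof}
Write $A_2=\sum_{k\le m}P_k\partial_\vartheta^k$, where $P_k$ is a differential operator in $\theta$ with coefficients in $x^{-(m-k)}C^\infty(M)$. The derivative $\partial^k_\vartheta Wg$ equals $\int_0^\vartheta(\partial_\vartheta^kw)g\,dt$ plus a combination of the $g^{(j)}(\vartheta)$, $j<k$, with coefficients in $C^\infty(M)$. So $A_2Wg$ differs from $\int_0^\vartheta(A_2w)g\,dt$ by a sum of terms $v_jg^{(j)}(\vartheta)$, with $j<m$ and $v_j\in x^{-(m-1-j)}C^\infty(M)$.

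Replace $A_2w$ by $D_t^mw$ in the integral and integrate by parts $m$ times. The boundary terms at $t=\vartheta$ have the form just described. By \eqref{Cauchy}, those at $t=0$ reduce to $\tau(g)f$. Collecting all the terms in $g^{(j)}(\vartheta)$ as $-Vg$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Counter}]
Let $\Delta_\theta\ge0$ be the Laplacian of $S^{n-1}$, let $b\ge1$ be a constant to be fixed, and let $\beta=\lfloor n/2\rfloor$. Put
\begin{equation*}
A_1=D_\vartheta^m+bx^{-m}\Delta_\theta^{m/2},\quad A=\begin{bmatrix}A_1&0\\V&A_2\end{bmatrix},
\end{equation*}
acting in $H_1\oplus H_2$, where $H_1=L^2(M,d\vartheta\,d\theta)$ and $H_2=L^2(M,x^{2\beta}d\vartheta\,d\theta)$. Since $\beta$ is an integer, conjugating the first component by $x^\beta$ turns $A$ into a cone operator in the single weighted space $H_2\oplus H_2$. Its $c$-symbol is diagonal and positive definite.

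We first describe the two diagonal entries. Split $H_1=L^2(0,\pi)\oplus H_1'$, where $H_1'$ consists of the functions with mean zero in $\theta$. This splitting reduces $A_1$. On the eigenspace of $\Delta_\theta$ with eigenvalue $\omega$, the exponents $s$ of the indicial solutions $x^s$ at either end are the roots of
\begin{equation*}
(-1)^{m/2}s(s-1)\cdots(s-m+1)+b\omega^{m/2}.
\end{equation*}
For the weight of $H_1$, the closed critical strip is $-\frac12\le\Re s\le m-\frac12$. The real part of the first term is bounded below there, and $\omega\ge1$ if $\omega\neq0$. So we can fix $b$ such that the only roots in the strip are $s=0,\dots,m-1$, for $\omega=0$.

By (b) and (c), the minimal domain of $A_1$ is $x^{m-1/2}H^m_b(M)$, and it has codimension $2m$ in the maximal domain. The functions in $H^m(0,\pi)$ already account for this codimension. So in $H_1'$ the minimal and maximal extensions of $A_1$ coincide. They define a selfadjoint operator $T_1\ge1$ with compact resolvent, and $V$ maps its domain continuously into $H_1\subset H_2$.

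The measure of $H_2$ is the volume of $S^n$ multiplied by $1$ or by $x$. As $n\ge2$, this gives $H_2\subset L^1(S^n)$. Let $T_2$ be $A_2$ on the space of $v\in H_2$ with $A_2v\in H_2$ in the sense of distributions on $S^n$. Since $m>n$, the resolvent of $A_2$ has a continuous kernel. So $T_2$ has compact resolvent, its spectrum is that of $A_2$, and $v\mapsto v(q)$ is continuous on its domain.

Let $\hat\Dom$ be the space of triples $(g,u,v)$ with $u$ and $v$ in the domains of $T_1$ and $T_2$, and with $g\in H^m(0,\pi)$ satisfying $g^{(j)}(0)=0$ for $j\le m-2$. The map
\begin{equation*}
U(g,u,v)=(g+u,\ v+Wg)
\end{equation*}
is an isomorphism of $L^2(0,\pi)\oplus H_1'\oplus H_2$ onto $H_1\oplus H_2$. By Lemma \ref{Transmutation}, $AU=U\hat A$ on $\hat\Dom$, where
\begin{equation*}
\hat A(g,u,v)=\big(D^mg,\ T_1u,\ T_2v+Vu+\tau(g)f\big).
\end{equation*}
In particular $U\hat\Dom\subset\Dom_{\max}$. Let $\hat\Dom_0$ and $\hat\Dom_1$ be the subspaces of $\hat\Dom$ defined by $\tau(g)=0$ and by $v(q)=0$ respectively. Put $\Dom_0=U\hat\Dom_0$ and $\Dom=U\hat\Dom_1$. If $g\in C_0^\infty(0,\pi)$, then $Wg$ is smooth on $S^n$ and vanishes near $q$. Hence both $\Dom_0$ and $\Dom$ contain $C_0^\infty(\open M;\C^2)$.

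On $\hat\Dom_0$ the operator $\hat A$ is triangular, and its first diagonal entry has empty spectrum. So its resolvent $R_0(\lambda)$ exists and is compact for $\lambda$ outside the discrete set $\spec T_1\cup\spec T_2\subset[1,\infty)$. For such $\lambda$ put
\begin{equation*}
e_\lambda=\big(g_\lambda,\,0,\,-(T_2-\lambda)^{-1}f\big)\in\hat\Dom,
\end{equation*}
where $g_\lambda$ solves $D^mg_\lambda=\lambda g_\lambda$ with $\tau(g_\lambda)=1$ and all other Cauchy data at $0$ equal to zero. Then $(\hat A-\lambda)e_\lambda=0$ and $\hat\Dom=\hat\Dom_0\oplus\C e_\lambda$. Differentiation in $\lambda$ gives $\partial_\lambda e_\lambda=R_0(\lambda)e_\lambda$.

By \eqref{Reciprocal}, the functional $\epsilon(g,u,v)=-v(q)$ satisfies $\epsilon(e_\lambda)=1/\Pi(\lambda)\ne0$. So $\hat A-\lambda$ is invertible on $\hat\Dom_1$, with inverse
\begin{equation*}
R_0(\lambda)-\Pi(\lambda)\,e_\lambda\,\epsilon R_0(\lambda).
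\end{equation*}
The trace of the correction term is $-\Pi\cdot(1/\Pi)'$.

Thus $A$ is closed on $\Dom_0$ and on $\Dom$, so both are domains, and both spectra are discrete subsets of $[1,\infty)$. Formula \eqref{WA} with $F=1/\Pi$ gives $N_\Dom(r)=N_{\Dom_0}(r)-n_S(r)$ for $r\notin S$. Applying Proposition \ref{Shortage} to $\Dom_0$, we conclude that
\begin{equation*}
\limsup_{r\to\infty}r^{-\rho}\Phi_\Dom(r)\le\frac{c_A-c}{\rho},
\end{equation*}
with $c>0$ as in Lemma \ref{Removal}. Therefore $\liminf r^{-\rho}N_\Dom(r)\le c_A-c$.
\end{proof}

\end{document}
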